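# Exact and global limits of oscillation quenching in any number of third order phase locked loops with mean field diffusive coupling

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine exactly when N third order phase locked loops (PLLs) under mean field diffusive coupling have a stable quenched state. The number of loops, their loop gains, filter gains and frequency offsets are all arbitrary. Earlier limits covered two loops with equal gains and equal or opposite offsets. The condition is one explicit set of inequalities, and the quenched range of coupling can consist of separate windows. We also give a condition for quenching from almost every initial state. For a common filter and zero offsets it coincides with the local condition. With an offset the two notions differ. As the coupling strength d tends to 1, the pull-in range of identical loops shrinks like √(1−d), with upper and lower bounds independent of N, although the range of local stability stays finite. For two loops we prove that amplitude death then coexists with a stable cycle slipping oscillation.

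**Lead Paragraph:**
Coupling can stop the self-oscillation of a phase locked loop. A designer needs to know for which parameters this is possible, and whether it happens from every starting point. For mean field coupled third order loops, the first question had been answered only for a symmetric pair. Here it is answered for any number of unequal loops. We then identify a parameter region in which quenching is certain, and another in which the quenched state is stable but the loops can slip cycles forever. All results are analytical.

## 1. Introduction:

The suppression of oscillation by coupling occurs in many physical, biological and electronic systems [1]. It is called amplitude death (AD) when the units settle at a common steady state, and oscillation death (OD) when they settle at different ones. Mean field diffusive (MFD) coupling is a standard way to produce it [2, 3].

A third order PLL (TOPLL) with a resonant filter oscillates when its gain is too high [4]. Chakraborty, Dandapathak and Sarkar [5] showed that MFD coupling can quench two such loops. They derived the limits of the quenched state for equal gains and equal or opposite offsets. They pointed out that their method does not give the limits for a general non-identical pair, which they could only simulate. Linear stability has also been studied for master-slave chains of TOPLLs [6], fully connected PLL networks [7, 8] and heterogeneous delay-coupled PLLs [9]. Those networks are coupled through phase differences, and their results do not apply to the present model.

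A linear calculation does not tell which initial states are quenched. This is the difference between the hold-in and pull-in ranges of a PLL [10]. Barbashin's Lyapunov function [11] treats the global problem for a single third order equation. General sufficient criteria for phase systems come from Popov's integral method and the procedure of Bakaev and Guzh [12–14]. Running solutions with equally spaced phases are known in Josephson junction arrays, through topological methods [15, 16] and averaging [17]. We use these ideas in Section 4. To our knowledge, neither the exact quenching region nor any pull-in estimate has been obtained for the model of ref. [5].

In this paper we obtain the exact region for every N (Result 1) and a global condition that is sharp for a common filter at zero offset (Result 2). We also find the order of the pull-in range at strong coupling (Result 3) and prove bistability inside the AD region (Result 4).

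Section 2 sets up the equations. Section 3 treats local stability and the limits of AD and OD. Section 4 treats the global dynamics, and Section 5 concludes.

## 2. Formulation of system equations:

The model of ref. [5] is

$$x_i'=\Omega_i-k_i[(1-d)z_i+md\,\bar z],\tag{1a}$$

$$y_i'=\sin x_i+(g_i-2)y_i-\frac{g_i-1}{g_i}z_i,\tag{1b}$$

$$z_i'=g_iy_i-z_i,\qquad i=1,\dots,N.\tag{1c}$$

A prime denotes differentiation in the normalized time τ, and a bar denotes the average over the loops. Here $x_i$ is the phase error, $y_i$ and $z_i$ are filter voltages, and $\Omega_i$, $k_i$, $g_i$ are the frequency offset, loop gain and filter gain. We assume $N\ge2$, $k_i>0$, $0<g_i<3$ (stable filters), $0\le m\le1$ and $0\le d<1$. We put

$$a_i=3-g_i,\quad \kappa_i=k_ig_i,\quad \beta_i=\Omega_i/k_i,\quad b=1-d,\quad \mu=1-d+md,$$

and $A=\mathrm{diag}(a_i)$. The imaginary unit is j. The coupling matrix

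$$M=bI+\frac{md}{N}\mathbf 1\mathbf 1^{T}$$

is symmetric. It has the eigenvalue μ along $\mathbf 1=(1,\dots,1)^T$ and the eigenvalue b on the orthogonal complement, with $0<b\le\mu$. Eliminating $y_i$ gives

$$x_i'=-k_i[M(z-z^*)]_i,\qquad z_i''+a_iz_i'+z_i=g_i\sin x_i,\tag{2}$$

where $z^*=M^{-1}\beta$, that is,

$$z_i^*=\frac{\bar\beta}{\mu}+\frac{\beta_i-\bar\beta}{b}.\tag{3}$$

At a steady state $z=z^*$ and $y_i=\sin x_i=\gamma_i$, where $\gamma_i=z_i^*/g_i$. If some $|\gamma_i|>1$ there is no steady state. If all $|\gamma_i|<1$ there are $2^N$ of them modulo 2π. The one with $x_i=\arcsin\gamma_i$ for all i will be called *principal*. A *quenched state* means an exponentially stable steady state.

For numbers $t_i\ge0$, let $\Lambda[t_i]$ be the largest eigenvalue of $M\,\mathrm{diag}(t_i)$. This matrix is similar to the symmetric matrix $M^{1/2}\mathrm{diag}(t_i)M^{1/2}$. Hence every real vector w satisfies

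$$\sum_i t_i(Mw)_i^2\le\Lambda[t_i]\;w\cdot Mw.\tag{4}$$

## 3. Assessment of Oscillation Quenched State:

### a. Assessment of stability for arbitrary loops:

Let $c_i=\kappa_i\cos x_i^*$ at a steady state, and $C=\mathrm{diag}(c_i)$. Linearizing (2) gives the characteristic equation

$$\det(\lambda^3I+\lambda^2A+\lambda I+CM)=0.$$

If some $|\gamma_i|=1$, then $c_i=0$ and zero is a root. Otherwise the equation is $\det\Delta(\lambda)=0$, with

$$\Delta(\lambda)=(\lambda^3+\lambda)P+\lambda^2Q+M,\qquad P=\mathrm{diag}(1/c_i),\quad Q=\mathrm{diag}(a_i/c_i).\tag{5}$$

Suppose first that some $c_i<0$. For real λ the matrix Δ is real and symmetric. It is positive definite at λ = 0, and its i-th diagonal entry tends to −∞ as λ → +∞. It is therefore singular at some λ > 0, and the state is unstable.

There remains the principal state, for which

$$c_i=k_i\sqrt{g_i^2-z_i^{*2}}>0.\tag{6}$$

For unequal filters, (5) cannot in general be diagonalized. We deform it into an equation that can, without changing the number of unstable roots.

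Let $\Delta(j\omega)v=0$ with ω real and $v\ne0$. The imaginary part of $v^\dagger\Delta(j\omega)v=0$ reads

$$\omega(1-\omega^2)\,v^\dagger Pv=0.$$

Since P and $\Delta(0)=M$ are positive definite, the only possible imaginary roots are ±j. There $\Delta(\pm j)=M-Q$, which does not contain P.

Let $n_0$ be the dimension of the kernel of $M-Q$. The derivative $d\Delta/d\lambda$ at j is $-2P+2jQ$. Its restriction to the kernel, as a sesquilinear form, has negative definite real part and so is nonsingular. Expanding the determinant in an orthonormal basis adapted to the kernel gives

$$\det\Delta(\lambda)=(\lambda-j)^{n_0}\,[D+O(\lambda-j)],\qquad D\ne0.$$

Thus each of ±j has multiplicity exactly $n_0$, for any positive definite P.

Now replace P by $(1-\alpha)P+\alpha Q$, with $0\le\alpha\le1$. The determinant keeps degree 3N, and its imaginary roots and their multiplicities do not change. By continuity of the roots, the number in each open half plane does not change either. At α = 1 the equation factors as

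$$\prod_{l=1}^N(\lambda^3+\lambda^2+\lambda+\rho_l)=0,$$

where the $\rho_l>0$ are the eigenvalues of $MQ^{-1}$. The first column of the Routh array of a factor is $1,\,1,\,1-\rho_l,\,\rho_l$. The factor is therefore stable for $\rho_l<1$ and has two unstable roots for $\rho_l>1$. For $\rho_l=1$ its roots are −1 and ±j.

So exponential stability is equivalent to $\rho:=\Lambda[c_i/a_i]<1$, that is, to $Q-M$ being positive definite. Since $Q-M=(Q-bI)-(md/N)\mathbf 1\mathbf 1^T$, this holds exactly when $Q-bI$ is positive definite and $(md/N)\,\mathbf 1^T(Q-bI)^{-1}\mathbf 1<1$. We have proved the following.

**Result 1.** *System (1) has a quenched state if and only if, with $z_i^*$ and $c_i$ given by (3) and (6),*

$$|z_i^*|<g_i\quad\text{for all } i,\tag{7a}$$

$$(1-d)c_i<3-g_i\ \text{ for all } i,\qquad \frac{md}{N}\sum_{i=1}^N\frac{c_i}{3-g_i-(1-d)c_i}<1.\tag{7b}$$

*The quenched state is the principal state, so it is unique modulo 2π. Under (7a), condition (7b) is equivalent to ρ < 1. The number of unstable eigenvalues of the principal state is twice the number of $\rho_l$ exceeding 1, and its only possible imaginary eigenvalues are ±j.*

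### b. Assessment of the limits of AD and OD:

For N = 2, put $\mu_1=1-d+md/2$ and $\mu_2=md/2$. Condition (7b) becomes

$$\frac{a_1}{c_1}>\mu_1,\qquad\Big(\frac{a_1}{c_1}-\mu_1\Big)\Big(\frac{a_2}{c_2}-\mu_1\Big)>\mu_2^2.\tag{8}$$

For equal gains and $\beta_1=\pm\beta_2$ this reduces to $\mu c_1<a_1$, which gives the two lower limits of ref. [5].

The quenched values of d form a single interval, possibly empty, whenever $\beta_i(\beta_i-\bar\beta)\ge0$ for all i. To see this, take $\bar\beta\ge0$ by the sign symmetry of (1). From (3),

$$\frac{\partial z_i^*}{\partial d}=\frac{(1-m)\bar\beta}{\mu^2}+\frac{\beta_i-\bar\beta}{b^2}.$$

If $\beta_i\ge\bar\beta$, both $z_i^*$ and this derivative are nonnegative. If $\beta_i\le0$, both are nonpositive, because $b\le\mu$. Hence $|z_i^*|$ is nondecreasing in d. While (7a) holds, Q is then nondecreasing and M is nonincreasing. So (7a) sets the upper limit of d and (7b) sets the lower limit.

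This applies to the case left without a formula in Fig. 8 of ref. [5], where $g=(2.4,2.3)$, $k=(0.6,0.4)$ and $\Omega=(0.1,-0.3)$. There

$$z^*_{1,2}=-\frac{7}{24\mu}\pm\frac{11}{24b}.$$

The upper limit is given by $7/\mu+11/b<55.2$, and the lower limit by (8). At m = 0, for example, the OD range is $1-\sqrt{37}/14.4<d<31/46$, or about $0.578<d<0.674$.

In general the quenched set need not be an interval. Take $N=2$, $m=1$, $g=(1,2.9)$, $k=(5,0.001)$ and $\beta=(0.96,1.04)$, so that $z^*_{1,2}=1\mp0.04/b$. A diagonal entry and the trace of $Q^{-1/2}MQ^{-1/2}$ bound its largest eigenvalue, which gives

$$\mu_1c_1/2\le\rho\le\mu_1(c_1/2+0.029).$$

| d | $z^*$ | $c_1$ | ρ | State |
|---|---|---|---|---|
| 0 | (0.96, 1.04) | 1.4 | < 0.73 | quenched |
| 24/25 | (0, 2) | 5 | ≥ 1.3 | unstable |
| 44/45 | (−0.8, 2.8) | 3 | < 0.79 | quenched |

Increasing the coupling thus destroys the quenched state and later restores it.

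### c. Assessment of the AD–OD transition:

Equation (3) gives $z_i^*-z_l^*=(\beta_i-\beta_l)/b$, and $\sin x_i^*=y_i^*=z_i^*/g_i$. The principal state is therefore homogeneous exactly when all $\beta_i$ vanish, or when the $\beta_i$ are all equal and the $g_i$ are all equal. This condition contains neither d nor m. By Result 1 there is no other quenched state. Hence no transition between AD and OD is possible for $0\le d<1$, at any N.

## 4. Global Dynamics of the Coupled Loops:

### a. Assessment of quenching from arbitrary initial states:

Assume (7a). Let $L_i(s)=s^2+a_is+1$, and define the filter constants

$$\Phi_i=\sup_\omega\frac1{|L_i(j\omega)|},\qquad \Gamma_i=\sup_\omega\frac{|j\omega+a_i|}{|L_i(j\omega)|}.$$

For a filter with a resonance peak ($a_i^2\le2$), these are given by $\Phi_i^{-2}=a_i^2(1-a_i^2/4)$ and $\Gamma_i^{-2}=2\sqrt{1+2a_i^2}-2-a_i^2$.

Choose any reference value $a_*>0$, and measure the filter mismatch by

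$$\varepsilon_i=|a_i^{-1}-a_*^{-1}|+|a_i-a_*|\Phi_i.$$

We shall use the four numbers

$$\sigma=\Lambda[\kappa_i(a_i^{-1}+\varepsilon_i)],\qquad \eta=\Lambda[\kappa_i\Gamma_i],\qquad \chi=\frac{b+\mu}{2\sqrt{b\mu}},\qquad \nu=\max_i\nu_i,\tag{9a}$$

where

$$\nu_i=\frac{\pi|\gamma_i|}{2\big(\sqrt{1-\gamma_i^2}+\gamma_i\arcsin\gamma_i\big)}.\tag{9b}$$

Take any solution, and put $w=z-z^*$, $p=Mw$ and $f_i=g_i\sin x_i-z_i^*$. Then

$$x_i'=-k_ip_i,\qquad w''+Aw'+w=f,\qquad f_i'=-\kappa_ip_i\cos x_i.\tag{10}$$

The filters are stable and their inputs are bounded. Hence w and its first three derivatives are bounded for τ ≥ 0.

Write $\langle u\rangle=\int_0^Tu\,d\tau$ and $\|u\|^2=\langle u^2\rangle$. The constants in the O-terms below may depend on the solution but not on T. We shall bound $Y=\langle w\cdot Mw\rangle$. With $r=f-w=w''+Aw'$,

$$Y=\langle f\cdot p\rangle-\langle r\cdot p\rangle.\tag{11}$$

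*Filter estimates.* The signals $w_i'$, $r_i$ and $w_i'''+w_i'$ are the responses to $f_i'$ of the stable transfer functions $1/L_i$, $(s+a_i)/L_i$ and $(s^2+1)/L_i$, up to exponentially decaying terms. The last of these has modulus at most 1 on the imaginary axis. By causality, Parseval's theorem and $\|f_i'\|\le\kappa_i\|p_i\|$,

$$\begin{aligned}\|w_i'\|&\le\Phi_i\kappa_i\|p_i\|+O(1),\\ \|r_i\|&\le\Gamma_i\kappa_i\|p_i\|+O(1),\\ \|w_i'''+w_i'\|&\le\kappa_i\|p_i\|+O(1).\end{aligned}\tag{12}$$

Also $\|p_i\|^2\le\mu Y$.

*First term of (11).* Here we follow Bakaev and Guzh [12]. Over one period, $\sin x-\gamma$ has integral $-2\pi\gamma$, and $|\sin x-\gamma|$ has integral $4(\sqrt{1-\gamma^2}+\gamma\arcsin\gamma)$. So $f_i+\mathrm{sgn}(\gamma_i)\nu_i|f_i|$ has zero mean as a function of $x_i$, and its primitive is bounded. Since $p_i=-x_i'/k_i$,

$$\langle f_ip_i\rangle\le\nu\langle|f_i||p_i|\rangle+O(1).$$

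The matrix $(M-bI)(\mu I-M)$ is positive semidefinite. Therefore $|p|^2+b\mu|w|^2\le(b+\mu)\,w\cdot Mw$, which gives the Kantorovich inequality $|w||p|\le\chi\,w\cdot Mw$. Using $|f_i|\le|w_i|+|r_i|$, (12) and (4), we obtain

$$\langle f\cdot p\rangle\le\nu(\chi+\eta)Y+O(1+\sqrt Y).\tag{13}$$

*Second term of (11).* This step extends the cancellation behind Barbashin's function [11] to the network. From $f'=w'''+Aw''+w'$ we have the identity

$$-r=-A^{-1}f'+h+a_*^{-1}(w'''+w')-a_*w',$$

where

$$h=(A^{-1}-a_*^{-1}I)(w'''+w')-(A-a_*I)w'.$$

Because M is symmetric,

$$w'\cdot Mw=\big(\tfrac12w\cdot Mw\big)',\qquad w'''\cdot Mw=\big(w''\cdot Mw-\tfrac12w'\cdot Mw'\big)'.$$

So the last two terms of the identity contribute only O(1) to $-\langle r\cdot p\rangle$. By (10), $-f_i'p_i\le\kappa_ip_i^2$. By (12), $\|h_i\|\le\varepsilon_i\kappa_i\|p_i\|+O(1)$. With (4) this gives

$$-\langle r\cdot p\rangle\le\sigma Y+O(1+\sqrt Y).\tag{14}$$

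*Convergence.* Equations (11), (13) and (14) yield

$$[1-\sigma-\nu(\chi+\eta)]\,Y\le O(1+\sqrt Y).$$

If the bracket is positive, Y stays bounded as T → ∞. Then w is square integrable and uniformly continuous, so $w\to0$. Since $w'''$ is bounded, $w'$ and $w''$ also tend to zero. Hence $f\to0$. The roots of $\sin x=\gamma_i$ are isolated, so each $x_i$ converges, and $y_i=(z_i'+z_i)/g_i$ converges too.

If the phases of the solution are bounded, the primitive of $f_i$ itself stays bounded. Then $\langle f\cdot p\rangle=O(1)$, and σ < 1 is enough for the same conclusion.

Finally, the centre-stable manifold theorem [18] implies that a steady state with an eigenvalue of positive real part attracts only a set of measure zero. By Section 3a this applies to all the countably many non-principal states. The principal state is stable when σ < 1, because $\rho\le\sigma$.

**Result 2.** *Assume (7a). If*

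$$\sigma+\nu(\chi+\eta)<1,\tag{15}$$

*then every solution of (1) converges to a steady state, and almost every solution converges to the quenched state. If only σ < 1 is assumed, every solution with bounded phases converges.*

*For a common filter and zero offsets, with arbitrary N and arbitrary loop gains, this is sharp. Almost every solution is quenched when ρ < 1, and almost no solution converges when ρ > 1.*

For the last statement take $a_*=a_i$, so that $\varepsilon_i=0$. Zero offsets give ν = 0 and $c_i=\kappa_i$, hence σ = ρ. For ρ > 1 every steady state is unstable by Section 3a.

For example, with the gains $g=2.3$, $k=0.4$ of ref. [5] and zero offset, each isolated loop has no stable steady state. Any number of them are quenched from almost every initial state as soon as $(1-m)d>11/46$.

### b. Assessment of the pull-in range:

From now on the loops are identical, and we drop their index. By symmetry we take Ω > 0. We show that the dependence of (15) on b, through χ, is necessary.

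We look for a running solution with equally spaced phases, as in refs. [15, 16]:

$$x_l=\theta_l+u(\theta_l),\qquad \theta_l=\omega\tau+2\pi l/N,$$

where u is 2π-periodic with zero mean. In this subsection $\|\cdot\|$ is the root mean square over a period.

Let $S(\theta)=\sin(\theta+u(\theta))$, with mean $S_0$, and let $z_l$ be the periodic filter response to $gS(\theta_l)$. Let Π average a function over the N shifts by $2\pi l/N$. It is an orthogonal projection, and M acts on these profiles as $b+md\,\Pi$. Let $J_\omega$ remove the mean and multiply the n-th Fourier coefficient by $1/[jnL(jn\omega)]$. Separating the mean from the other harmonics, equation (2) becomes

$$\omega=\Omega-\kappa\mu S_0,\qquad u=-\frac{\kappa}{\omega}(b+md\,\Pi)J_\omega S.\tag{16}$$

For $|\omega-\Omega|\le\Omega/2$, the norm of $J_\omega$ is at most

$$\tilde\Phi=\sup\Big\{\frac1{n|L(jn\omega)|}:\ n\ge1,\ |\omega-\Omega|\le\Omega/2\Big\}\le\Phi.$$

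Terms with $n\ge\Phi$ are at most 1, and there are finitely many others. Hence $\tilde\Phi\to1$ as Ω → 0.

Regard the right sides of (16) as a map of the pair (ω, u), defined on the closed, bounded, convex set

$$|\omega-\Omega|\le\frac\Omega2,\qquad\|u\|\le\frac{2\kappa\mu\tilde\Phi}{\Omega},\qquad\|u-\Pi u\|\le\frac{2\kappa b\tilde\Phi}{\Omega}.$$

The operator $J_\omega$ commutes with Π, and $\|S\|\le1$. So the image satisfies the second and third inequalities.

To check the first, note that Πu has period 2π/N. Averaging over the N shifts shows that $\sin(\theta+\Pi u(\theta))$ has zero mean, because N ≥ 2. Thus $|S_0|\le\|u-\Pi u\|$. The image satisfies the first inequality provided

$$\Omega^2\ge4\kappa^2\,\tilde\Phi\,b\mu.\tag{17}$$

The map is continuous: $u\mapsto S$ is Lipschitz, and $J_\omega$ is continuous in ω in operator norm. Its image is bounded in $\mathbb R\times H^1$ and hence relatively compact. Schauder's theorem gives a fixed point, and (16) shows that it is smooth. So under (17) there is a solution in which every phase advances by 2π per period.

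Define the pull-in frequency $\Omega_p$ as the supremum of those $\Omega_0$ for which every solution converges whenever $|\Omega|<\Omega_0$ [10]. Condition (17) bounds it from above.

For a lower bound, identical loops have $\sigma=\kappa\mu/a$, $\eta=\kappa\mu\Gamma$ and $\gamma=\Omega/(\kappa\mu)$. The bracket in the denominator of (9b) is at least 1, so $\nu\le\pi|\gamma|/2$. We insert these in (15). As d → 1 we have μ → m and $\chi\sim\frac12\sqrt{m/b}$, and in (17) we may take Ω → 0, so that $\tilde\Phi\to1$.

**Result 3.** *For any N ≥ 2 identical loops, (17) implies the existence of a running periodic solution. If κμ < a, a quenched state exists for all $|\Omega|<\kappa\mu$, whereas*

$$\frac2\pi\,\frac{\kappa\mu\,(1-\kappa\mu/a)}{\chi+\kappa\mu\Gamma}\ \le\ \Omega_p\ \le\ 2\kappa\sqrt{\Phi\,b\mu}.\tag{18}$$

*For fixed m > 0 with κm < a, as d → 1 and uniformly in N,*

$$\frac4\pi\Big(1-\frac{\kappa m}{a}\Big)-o(1)\ \le\ \frac{\Omega_p}{\kappa\sqrt{m(1-d)}}\ \le\ 2+o(1).\tag{19}$$

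As an illustration, take the values $g=2.3$, $k=0.4$, $\Omega=0.3$ of ref. [5], with $m=0.5$ and $d=0.97$. Then $\kappa\mu=0.4738>\Omega$ and $\rho<0.53$, so AD is stable. But $\Phi<1.53$ gives $4\kappa^2\Phi b\mu<0.081<\Omega^2$. A running solution therefore exists at this point for every N ≥ 2.

### c. Assessment of bistability:

For N = 2 we show that a running solution attracts nearby trajectories. Fix Ω > 0 and m > 0, and treat b as a small parameter. Put $x_{1,2}=\psi\pm\delta$ and $z_{1,2}=g(U\pm V)$. Equation (2) becomes

$$\psi'=\Omega-\kappa\mu U,\qquad \delta'=-\kappa bV,\tag{20a}$$

$$U''+aU'+U=\sin\psi\cos\delta,\qquad V''+aV'+V=\cos\psi\sin\delta,\tag{20b}$$

with $\mu=m+(1-m)b$.

At b = 0 there is a running orbit with $\delta=\pi/2$, $U=0$, $\psi=\Omega\tau$ and V periodic. Let $W=(U,U',V,V')$. Near this orbit, the return map from ψ = 0 to ψ = 2π is smooth and has the form

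$$(\delta,W)\mapsto\big(\delta+b\,q(\delta,W,b),\ G(\delta,W,b)\big),\qquad q=-\kappa\int V\,d\tau.$$

On the orbit, the Jacobian $G_W$ is block triangular. Both diagonal blocks equal the propagator of the free filter over the time 2π/Ω, so its eigenvalues lie inside the unit circle. The implicit function theorem solves $G=W$ as $W=W(\delta,b)$. Put $H(\delta,b)=q(\delta,W(\delta,b),b)$. A zero of H gives a running periodic orbit.

We compute H at b = 0 for small $R=\cos\delta$. Integrating the V equation over a period gives

$$\int V\,d\tau=\sin\delta\int\cos\psi\,d\tau.$$

The U equation gives $U=R\,\mathrm{Im}[e^{j\psi}/L(j\Omega)]+O(R^2)$. Since $\mathrm{Im}[1/L(j\Omega)]=-a\Omega/|L(j\Omega)|^2$,

$$\int\cos\psi\,d\tau=\int_0^{2\pi}\frac{\cos\psi\,d\psi}{\Omega-\kappa mU}=-\frac{\pi\kappa ma}{\Omega|L(j\Omega)|^2}R+O(R^2).$$

Therefore

$$H(\pi/2,0)=0,\qquad H_\delta(\pi/2,0)=-\frac{\pi\kappa^2ma}{\Omega|L(j\Omega)|^2}<0.\tag{21}$$

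The zero of H thus persists for small b.

Four multipliers of the resulting orbit stay inside the unit circle by continuity. The fifth is close to 1, and by the Schur complement it satisfies

$$\lambda-1=b\,[\,q_\delta+q_W(\lambda I-G_W)^{-1}G_\delta\,].$$

At b = 0 and λ = 1 the bracket equals $H_\delta(\pi/2,0)$. Hence $\lambda=1+bH_\delta(\pi/2,0)+O(b^2)$, which lies in (0, 1) for small b > 0. Combining this with Result 1 gives the following.

**Result 4.** *For two identical loops with Ω ≠ 0 and m > 0, there is a $d_0<1$ such that an exponentially orbitally stable running solution exists for all $d_0<d<1$. If also*

$$\kappa^2m^2-a^2<\Omega^2<\kappa^2m^2,$$

*this solution coexists with stable AD for all d sufficiently close to 1.*

For $g=2.3$, $k=0.4$ and $\Omega=0.3$, the condition reads $0.3<0.92\,m<\sqrt{0.58}$, or about $0.326<m<0.828$. Along this part of the edge d → 1 of the AD region of ref. [5], an open set of initial states is never quenched.

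## 5. Conclusion:

Conditions (7a) and (7b) give the exact quenching region of any number of non-identical TOPLLs under MFD coupling with $0\le d<1$. They contain the symmetric two-loop limits of ref. [5] and supply the limits that were missing for its non-identical case. They also show that the region can split into several windows, and that no AD–OD transition occurs.

For a common filter at zero offset, local stability already implies quenching from almost every initial state. With an offset this fails. The pull-in range of identical loops has exact order $\sqrt{1-d}$ at strong coupling, and for two loops AD competes with a stable running state.

Some global questions remain open. With offsets or unequal filters, (15) is only sufficient, and it does not cover the identical loops with Ω = 0.3 simulated in ref. [5]. The exact constant in (19) is not determined, and stability of the running state is proved only for N = 2.
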